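\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\opd}{\,\mathrm{d}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}

\begin{document}

\title[Strong multiplicity one by fixed points]{A fixed point proof of strong multiplicity one for dimension data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jun Yu proved that the dimension data of two closed subgroups of a connected compact Lie group cannot differ
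at a finite, nonempty set of irreducible representations. We give a short proof which uses no maximal tori,
roots or highest weights. It consists of a change of variables and the observation that a nonconstant real
trigonometric polynomial is not a linear combination of reciprocals of real trigonometric polynomials.
The same argument yields Yu's theorem for non-connected groups without the twining character formula.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $H$ be a closed subgroup of a compact Lie group $G$, and let $\hat{G}$ be the unitary dual of $G$.
The function
\[\mathscr{D}_{H}(\rho)=\dim\rho^{H}\quad(\rho\in\hat{G})\]
is called the {\it dimension datum} of $H$. Its study goes back to Larsen and Pink \cite{Larsen-Pink}, who asked
how much of $H$ it determines. Since it lists the multiplicities in $L^{2}(G/H)$, it is also a source of
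isospectral manifolds (\cite{An-Yu-Yu}, \cite{Sutton}). Equalities and linear relations among the dimension data
of connected subgroups are classified in \cite{Yu-dimension}.

Following \cite{Yu}, two dimension data are said to be {\it almost equal} if they agree outside a finite subset
of $\hat{G}$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Yu}, which reads
as follows.

\begin{theorem}[Yu]\label{T1}
Let $H_{1},H_{2}$ be closed subgroups of a connected compact Lie group $G$. If $\mathscr{D}_{H_{1}}$ and
$\mathscr{D}_{H_{2}}$ are almost equal, then $\mathscr{D}_{H_{1}}=\mathscr{D}_{H_{2}}$.
\end{theorem}

Connectedness of $G$ enters only in the last line of our proof. With a small supplement we therefore recover the
second theorem of \cite{Yu} as well.

\begin{theorem}[Yu]\label{T2}
Let $G$ be a compact Lie group with $Z(G^{0})^{0}\subset Z(G)$ (for instance, with $G^{0}$ semisimple).
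Then two closed subgroups whose dimension data are distinct and almost equal both contain $G^{0}$.
\end{theorem}

Earlier results of this type concern discrete subgroups. Bhagwat and Rajan \cite{Bhagwat-Rajan} treated uniform
lattices in semisimple groups by the Selberg trace formula. Lauret and Miatello \cite{Lauret-Miatello} treated
finite subgroups of compact connected semisimple groups by generating functions. For arbitrary closed subgroups,
the only earlier proof known to us is that of \cite{Yu}. It applies the Weyl integration formula for non-connected
groups to each component of $H_{1}$ and $H_{2}$, sorts the resulting measures by the dimensions of their supports,
and compares the lengths of leading weights by means of the Weyl character formula (the twining character formula,
if $G$ is non-connected).

We keep the first step of that proof, due to Oshima, which encodes $\mathscr{D}_{H_{1}}-\mathscr{D}_{H_{2}}$ in a
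real virtual character $\chi$ of mean zero. We then write $\chi$ as a signed sum of terms $1/\det(1-g|T_{x})$ over
the fixed points of $g$ on $G/H_{1}$ and $G/H_{2}$. Along a one-parameter subgroup commuting with $g$, each term
stays bounded at imaginary infinity, and this forces the gradient of $\chi$ to vanish. The bound takes the place of
the comparison of leading weights, and no case distinction on $H_{1},H_{2}$ is needed. Both tools have classical
origins. The sum over fixed points is the formula for an induced character, in the form given by Atiyah and Bott
\cite{Atiyah-Bott}, and passing to infinity in such a sum is the device of Atiyah and Hirzebruch
\cite{Atiyah-Hirzebruch}. We prove what we need of both. Beyond calculus on Lie groups, the proof of
Theorem \ref{T1} uses only Sard's theorem and the orthogonality and completeness of irreducible characters.

\smallskip

\noindent{\it Notation and conventions.} We fix an $\Ad(G)$ invariant inner product on the Lie algebra $\frg$
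of $G$. It gives invariant Riemannian metrics on $G$, on $H$ and on $G/H$, with $\vol(G)=\vol(H)\vol(G/H)$.
Haar measures, written $\opd g$, $\opd h$, and so on, have total mass $1$. We write $e^{Y}=\exp Y$ and
$\frg^{g}=\ker(\Ad(g)-1)$. The character of $\rho\in\hat{G}$ is $\chi_{\rho}$. A manifold of dimension zero carries
the counting measure, and an empty determinant equals $1$.

\section{Sato-Tate measure and fixed point formula}\label{S:fixed}

Let $H$ be a closed subgroup of a compact Lie group $G$, and put $X=G/H$. We regard the {\it Sato-Tate measure}
of $H$ as the conjugation invariant measure $\mu_{H}$ on $G$ given by
\[\mu_{H}(f)=\int_{G}\int_{H}f(khk^{-1})\opd h\opd k\quad(f\in C(G)).\]
Equivalently, $\mu_{H}$ is the average over $x\in X$ of the Haar measures of the stabilizers $G_{x}$.

Write $X^{g}$ for the set of fixed points of $g\in G$ on $X$. For $x\in X^{g}$, put
\[\Delta_{x}(g)=\det(1-g|T_{x}X).\]
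Since $g$ acts orthogonally on $T_{x}X$, its eigenvalues are $\pm1$ or come in conjugate pairs, so
$\Delta_{x}(g)\geq0$. Let $U_{H}$ be the set of $g\in G$ such that $\Delta_{x}(g)\neq0$ for all $x\in X^{g}$.
It includes the elements without fixed points.

\begin{lemma}\label{L:fixed}
The set $U_{H}$ is open and dense in $G$, and $|X^{g}|$ is finite and locally constant on it. On $U_{H}$,
the measure $\mu_{H}$ has the continuous density
\[\Theta_{H}(g)=\sum_{x\in X^{g}}\frac{1}{\Delta_{x}(g)}\]
with respect to $\opd g$.
\end{lemma}

\begin{proof}
The set $M=\{(g,x)\in G\times X:gx=x\}$ is a bundle over $X$ with fibres $G_{x}$, hence a compact manifold of
dimension $\dim G$. Let $m$ be the measure on $M$ obtained by integrating first over $G_{x}$ and then over $X$,
with their Riemannian measures. The projection $\pi:M\rightarrow G$ has fibres $X^{g}$, and
$\pi_{\ast}m=\vol(G)\mu_{H}$.

We claim that the absolute Jacobian of $\pi$ at $(g,x)$, relative to $m$ and the Riemannian measure of $G$, is
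$\Delta_{x}(g)$. By equivariance we may take $x$ to be the base point, so that $g\in H$. Write
$\frg=\frp\oplus\frh$ with $\frp=\frh^{\perp}\cong T_{x}X$. In the chart
\[(A,B)\mapsto(e^{A}ge^{B}e^{-A},\,e^{A}x)\quad(A\in\frp,\ B\in\frh)\]
of $M$, the measure $m$ has a smooth density equal to $1$ at the origin. The differential of $\pi$ there, left
translated by $g^{-1}$, is
\[(A,B)\mapsto(\Ad(g^{-1})-1)A+B.\]
It preserves $\frp$ and $\frh$, and its determinant has absolute value $\Delta_{x}(g)$, as claimed.

Thus $U_{H}$ is the set of regular values of $\pi$. It is open because $M$ is compact, and dense by Sard's theorem.
The preimage of a small neighbourhood of a point of $U_{H}$ consists of finitely many sheets (possibly none), each
mapped diffeomorphically onto it. Changing variables on each sheet gives $\pi_{\ast}m=\vol(G)\Theta_{H}(g)\opd g$
on $U_{H}$.
\end{proof}

\section{Reciprocals of trigonometric polynomials}\label{S:trig}

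By a {\it real trigonometric polynomial} we mean a finite sum $P(s)=\sum_{\omega\in\mathbb{R}}b_{\omega}e^{i\omega s}$
which is real for real $s$, that is, with $b_{-\omega}=\overline{b_{\omega}}$. It is an entire function of $s$.

\begin{lemma}\label{L:trig}
Let $P,P_{1},\dots,P_{n}$ be real trigonometric polynomials with all $P_{k}(0)\neq0$, and let
$c_{1},\dots,c_{n}\in\mathbb{R}$. Suppose that $P(s)=\sum_{k}c_{k}/P_{k}(s)$ for all small real $s$. Then $P$ is
constant, and it equals the sum of those terms $c_{k}/P_{k}$ for which $P_{k}$ is constant.
\end{lemma}

\begin{proof}
The identity extends to an identity of meromorphic functions on $\mathbb{C}$. Put $s=-iy$ and let
$y\rightarrow+\infty$. The largest frequency $\omega$ of a nonconstant real trigonometric polynomial is positive,
so its absolute value grows like $e^{\omega y}$. Hence the terms with $P_{k}$ nonconstant tend to $0$, and
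$P(-iy)$ tends to the sum of the other terms. As this limit is finite, $P$ is constant.
\end{proof}

\section{Local constancy of the exceptional character}\label{S:constant}

From now on, $H_{1},H_{2}$ are closed subgroups of a compact Lie group $G$ with almost equal dimension data.
Put $X_{j}=G/H_{j}$, and let $U$ be the dense open set $U_{H_{1}}\cap U_{H_{2}}$. As in \cite[\S4]{Yu}, the
{\it exceptional character} is the finite sum
\[\chi=\sum_{\rho\in\hat{G}}\big(\mathscr{D}_{H_{1}}(\rho)-\mathscr{D}_{H_{2}}(\rho)\big)\overline{\chi_{\rho}}.\]
It vanishes exactly when $\mathscr{D}_{H_{1}}=\mathscr{D}_{H_{2}}$. The first step of the next proof is Oshima's
observation \cite[Lemma 4.1]{Yu}.

\begin{lemma}\label{L:chi}
The function $\chi$ is real, has mean zero, and equals $\Theta_{H_{1}}-\Theta_{H_{2}}$ on $U$.
\end{lemma}

\begin{proof}
The conjugation invariant measures $\mu_{H_{1}}-\mu_{H_{2}}$ and $\chi\opd g$ both take the value
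$\mathscr{D}_{H_{1}}(\rho)-\mathscr{D}_{H_{2}}(\rho)$ on $\chi_{\rho}$. They are therefore equal, because the
$\chi_{\rho}$ span a dense subspace of the continuous class functions. The first measure is real and has total
mass zero, and on $U$ it has the continuous density $\Theta_{H_{1}}-\Theta_{H_{2}}$ by Lemma \ref{L:fixed}.
\end{proof}

\begin{lemma}\label{L:line}
Let $g\in U$ and $Y\in\frg^{g}$, and put $g_{s}=ge^{sY}$ for $s\in\mathbb{R}$. Then $g_{s}$ fixes each point of
$X_{1}^{g}$ and $X_{2}^{g}$, and $\chi(g_{s})$ is independent of $s$. If $\chi(g)>0$, then $\Delta_{x}(g_{s})$ is
independent of $s$ for some $x\in X_{1}^{g}$.
\end{lemma}

\begin{proof}
The connected group $\{e^{sY}\}$ commutes with $g$, so it permutes the finite set $X_{j}^{g}$ and must fix it
pointwise. Thus $X_{j}^{g}\subset X_{j}^{g_{s}}$. For small $s$ the two sets have the same size by
Lemma \ref{L:fixed}, so Lemma \ref{L:chi} gives
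\[\chi(g_{s})=\sum_{x\in X_{1}^{g}}\frac{1}{\Delta_{x}(g_{s})}-\sum_{x\in X_{2}^{g}}\frac{1}{\Delta_{x}(g_{s})}.\]
The matrix entries of a one-parameter group of unitary matrices are linear combinations of functions
$e^{i\omega s}$ with $\omega$ real. Hence $\chi(g_{s})$ and all $\Delta_{x}(g_{s})$ are real trigonometric
polynomials in $s$, and $\Delta_{x}(g)>0$. By Lemma \ref{L:trig}, $\chi(g_{s})$ is constant and equals the signed
sum of the constant terms on the right. If it is positive, one of these terms must come from $X_{1}^{g}$.
\end{proof}

This gives a direct proof of \cite[Proposition 4.2 (i)]{Yu}, in the following form.

\begin{proposition}\label{P:constant}
The function $\chi$ is constant on each connected component of $G$.
\end{proposition}

\begin{proof}
Let $g\in U$, and let $Y\in\frg$ be the gradient of $\chi$ at $g$, left translated to the identity. Conjugation by
$g$ is an isometry which fixes $g$ and preserves $\chi$, so $Y\in\frg^{g}$. By Lemma \ref{L:line},
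\[|Y|^{2}=\frac{\mathrm{d}}{\mathrm{d}s}\Big|_{s=0}\chi(ge^{sY})=0.\]
Thus the gradient of $\chi$ vanishes on the dense set $U$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $G$ is connected, $\chi$ is constant. Its mean is zero, so $\chi=0$.
\end{proof}

\section{Non-connected groups}\label{S:nonconnected}

For Theorem \ref{T2} we need one classical fact from structure theory (see \cite{Borel-Mostow}). We recall
its proof.

\begin{lemma}\label{L:automorphism}
Every automorphism $\sigma$ of a nonzero compact semisimple Lie algebra $\frk$ fixes a nonzero vector.
\end{lemma}

\begin{proof}
Let $K=\Aut(\frk)^{0}$, a compact group with Lie algebra $\frk$. Suppose that $\sigma-1$ is invertible. Then the
$K$ conjugacy class of $\sigma$ is open in $\sigma K$. Being compact, it is all of $\sigma K$. Since $K$ is
transitive on pairs consisting of a Cartan subalgebra and a Weyl chamber in it, some element of $\sigma K$
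preserves such a pair, and so fixes the sum of the positive coroots. Its conjugate $\sigma$ then fixes a nonzero
vector too, a contradiction.
\end{proof}

As in \cite{Yu}, the remaining argument exploits the fact that a nonzero $\chi$ takes both signs.

\begin{proof}[Proof of Theorem \ref{T2}]
By symmetry it suffices to show that $G^{0}\subset H_{1}$. Since $\chi$ is nonzero, real and of mean zero, we can
choose $g\in U$ with $\chi(g)>0$. For $x\in X_{1}^{g}$, let $\frg_{x}$ be the Lie algebra of $G_{x}$, and let
$\frn_{x}\subset\frg_{x}$ be the kernel of its action on $T_{x}X_{1}\cong\frg_{x}^{\perp}$. This is an ideal of
$\frg_{x}$ commuting with $\frg_{x}^{\perp}$, hence an ideal of $\frg$. It is stable under $\Ad(g)$.

Let $Y\in\frg^{g}$. By Lemma \ref{L:line}, there is $x\in X_{1}^{g}$ such that $Y\in\frg_{x}$ and
$\Delta_{x}(ge^{sY})$ is a nonzero constant. Diagonalizing $g$ and $Y$ simultaneously on the complexification of
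$T_{x}X_{1}$, with eigenvalues $\zeta_{k}$ and $i\omega_{k}$, we get
\[\Delta_{x}(ge^{sY})=\prod_{k}(1-\zeta_{k}e^{i\omega_{k}s}).\]
If some $\omega_{k}$ were positive, this product would be unbounded for $s=-iy$, $y\rightarrow+\infty$. The nonzero
$\omega_{k}$ occur in opposite pairs, so all $\omega_{k}$ vanish, that is, $Y\in\frn_{x}$.

Thus the real vector space $\frg^{g}$ is covered by the finitely many subspaces $\frn_{x}$, and so it lies in one
of them. For that $x$, the ideal $\frm=\frn_{x}^{\perp}$ is stable under $\Ad(g)$ and contains no nonzero fixed
vector. Lemma \ref{L:automorphism} gives $[\frm,\frm]=0$, so $\frm$ is central in $\frg$. By hypothesis $\Ad(g)$
is trivial on the centre of $\frg$, whence $\frm=0$. Therefore $\frg_{x}=\frg$ and $G^{0}\subset G_{x}$. As
$G^{0}$ is normal and $G_{x}$ is conjugate to $H_{1}$, we conclude that $G^{0}\subset H_{1}$.
\end{proof}

Theorem \ref{T2} can fail without its hypothesis on the centre (\cite[Example 1]{Yu}). We end with an example
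showing that the constant numerators in Lemma \ref{L:fixed} are essential, even for connected $G$.

\begin{example}
Let $G=\SU(2)$, and let $\tau_{n}$ be the character $\diag(z,z^{-1})\mapsto z^{n}$ of the diagonal torus. For
$n\geq0$, the representation induced from $\tau_{n}$ is the sum of the irreducible representations of dimensions
$n+1,n+3,\dots$, each taken once. So the representations induced from $\tau_{1}$ and $\tau_{3}$ differ by exactly
one irreducible representation. The corresponding fixed point identity is
\[z+z^{-1}=\frac{z+z^{-1}}{2-z^{2}-z^{-2}}-\frac{z^{3}+z^{-3}}{2-z^{2}-z^{-2}},\]
and its last term is unbounded as $z\rightarrow\infty$.
\end{example}

\end{document}
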